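\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\Nora}{\textsc{Nora}}
\newcommand{\Sam}{\textsc{Sam}}
\newcommand{\Both}{\textsc{Both}}
\newcommand{\upto}{\mathinner{..}}

\title{Phutball is EXPTIME-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We prove that deciding the winner of Conway's game Phutball
  (Philosopher's Football) on an $N \times N$ board is EXPTIME-complete.
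  Demaine, Demaine, and Eppstein left the complexity of the game open in 2000,
  and the strongest lower bound until now was Dereniowski's PSPACE-hardness.
  It follows unconditionally that Phutball has no polynomial-time algorithm.
  We also show that a forced win can take exponentially many moves.
\end{abstract}

\section{Introduction}

John Conway's Philosopher's Football, or \defn{Phutball}, is described in
\emph{Winning Ways} \cite{WW}.
It is played on a grid with one black stone, the \defn{ball}, and a supply of
white stones, the \defn{men}, which belong to neither player.
On each turn a player either places one man or makes a series of jumps with the
ball, removing every man jumped over.
One player tries to bring the ball to the top of the board, and the other to
the bottom.

Because men are both added and removed, a game of Phutball has no evident bound
on its length.
This puts it in the company of Chess, Checkers, and Go, whose generalizations
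are EXPTIME-complete \cite{chess,checkers,go}.
But Phutball makes it difficult to use any part of a position twice.
The ball destroys each path it takes, and men return only one at a time, on
points that the players choose freely.
So it has remained unclear whether good play can last exponentially long.

\paragraph{Related work.}
Demaine, Demaine, and Eppstein \cite{DDE} showed in 2000 that it is NP-complete
to decide whether a Phutball player can win in a single move, and they left open
the complexity of determining the outcome of a position.
Dereniowski \cite{Der} proved that this problem is PSPACE-hard.
Grossman and Nowakowski \cite{GN} studied the one-dimensional game, and
Sarkar \cite{Sar} constructed drawn positions.

Phutball is one of several games from \emph{Winning Ways} whose complexity is
listed as open in the survey of Demaine and Hearn \cite{DH}.
Demaine and Diomidov \cite{DD} settled Strings-and-Coins and Nimstring, and
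Buchin, Hagedoorn, Kostitsyna, and van Mulken \cite{BHKM} settled
Dots-and-Boxes.
Those games end after polynomially many moves, so PSPACE-hardness determines
their complexity.
For Phutball it leaves a gap between PSPACE and EXPTIME.

\paragraph{Results.}
We close this gap by proving that Phutball is EXPTIME-complete
(Corollary~\ref{cor:main}).
Thus the game is not in P, and it is not in PSPACE unless
$\mathrm{PSPACE}=\mathrm{EXPTIME}$.
In every position we construct, one player has a forced win, so the lower bound
does not depend on how infinite play is scored.
We also obtain positions in which the fastest forced win takes
$2^{N^{\Omega(1)}}$ moves (Corollary~\ref{cor:long}).

The main idea is to compute with jumps that are only \emph{threatened}.
Almost all of our position is a network along which a single series of jumps
would read a memory, evaluate a circuit, and end in the goal selected by the
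circuit.
A player facing this threat has to change its outcome by adding a man to the
memory.
Nobody plays the jumps until the game is decided, so the network can be
consulted any number of times.
To erase the memory, we force the players to build a line of men along a
diagonal, and then force one of them to jump it.
Like Demaine and Diomidov, we organize the reduction around an auxiliary game,
which we call \defn{Shuttle}.

Several local ideas come from the earlier Phutball reductions.
Lines of men that cross without interfering, and jumps that alter a line used
later in the same move, appear in \cite{DDE}.
Dereniowski \cite{Der} forces placements by means of lines of men that run to
the goals, and he punishes a wasted move in the same way as our penalty ray.

\section{Phutball}

We first fix the rules and record two simple lemmas.

\begin{definition}[Phutball]
  A \defn{position} consists of a rectangular board of grid points, a ball on
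  one point, men on some other points, and a player to move, Nora or Sam.
  A move is either the placement of a man on a vacant point or a nonempty
  sequence of \defn{jumps}.
  A jump takes the ball horizontally, vertically, or diagonally over an unbroken
  line of men that starts next to it.
  The ball \defn{lands} on the first vacant point beyond them, and the men are
  removed at once.
  The ball may leave the board only across the top or bottom row.
  Nora wins when a move ends with the ball on or beyond the top row, the
  \defn{north goal}.
  Sam wins when a move ends with the ball on or beyond the bottom row, the
  \defn{south goal}.
\end{definition}

Some versions of the rules forbid scoring for the opponent.
This makes no difference to our proofs.

\begin{lemma} \label{lem:upper}
  Deciding whether Nora can force a win from a given position is in EXPTIME.
\end{lemma}
\begin{proof}
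  A board with $p$ points has $2^{O(p)}$ positions, each with $2^{O(p)}$ moves.
  Build the game graph and find Nora's winning positions by backward induction.
\end{proof}

\begin{lemma} \label{lem:threat}
  Let $J$ be a legal sequence of jumps that would win for player $P$, and let
  the opponent be on move.
  Then $P$ wins on the next move if the opponent
  \begin{enumerate}[(i)]
    \item plays a proper initial part of $J$;
    \item places a man on a point where $J$ does not land; or
    \item places a man on a point where $J$ lands exactly once and continues in
      the same direction.
  \end{enumerate}
\end{lemma}
\begin{proof}
  In case (i), $P$ plays the rest of $J$.
  In case (ii), $J$ is still legal.
  In case (iii), $P$ plays $J$ with two consecutive jumps combined into one.
\end{proof}

\section{Shuttle}

Shuttle is played on a path, whose vertices we call \defn{stops} and whose edges
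we call \defn{segments}.
Each stop has two \defn{cells}, one on either side of it, which are
\defn{partners}.
Thus each segment contains two cells, and there is one spare cell beyond each
end of the path.
Given a direction of travel, the first cell of a segment is its \defn{near} cell
and the second is its \defn{far} cell.

\begin{definition}[Shuttle]
  An instance consists of a path, a current stop, a set $G$ of cells called the
  \defn{memory}, and a Boolean circuit called the \defn{referee}.
  For each segment $s$ and memory $G$, the referee computes a value
  $f(s,G) \in \{\Nora,\Sam,\Both\}$.
  The game also maintains a set $T$ of cells called the \defn{trail}, initially
  empty.
  Play proceeds in rounds.
  \begin{enumerate}
    \item Nora picks a segment $s$ leaving the current stop.
      If $T$ is nonempty, she must keep the direction of the previous round.
      The near cell of $s$ joins $T$.
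    \item The players alternate, Sam first.
      On each turn the player \defn{writes} a cell outside $G \cup T$ by adding
      it to $G$.
      Instead of writing, Sam may \defn{leave}, which ends this step.
      Nora must write or lose.
    \item Sam loses unless the far cell of $s$ is in $G$.
      If it is, that cell moves from $G$ to $T$, and the other end of $s$ becomes
      the current stop.
      Then Sam either \defn{escapes}, which empties $T$, or \defn{stalls}, which
      does nothing.
  \end{enumerate}
  After Step~1 and after every write, the player who has just acted loses unless
  $f(s,G)$ is that player's name.
  In particular, the value $\Both$ loses for whoever produced it.
\end{definition}

A state is \defn{tidy} if the current stop is not an end of the path, no cell of
the current stop is in $G$, and no cell of $G$ has its partner in $G \cup T$.
A strategy is \defn{tidy} if every state that can occur under it is tidy, as
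long as neither player has lost.

\begin{lemma} \label{lem:shuttle}
  From an instance of Shuttle we can compute in polynomial time a Phutball
  position on a square board with the following properties.
  If Nora has a tidy winning strategy in Shuttle, then she wins the position.
  If Sam has a tidy winning strategy that never stalls, then he wins the
  position.
\end{lemma}

The rest of this section proves Lemma~\ref{lem:shuttle}.

\subsection{Gadgets}

We use coordinates $(x,y)$, with $x$ increasing eastward and $y$ northward.
A \defn{row} is a line $y=\text{const}$, and a \defn{slant} is a line
$x+y=\text{const}$.
We abbreviate $(u,u)$ to $[u]$.

A \defn{lead} is a half-line of men running west, east, northwest, or southeast.
We write $\W(a,b)$, $\E(a,b)$, $\NW(a,b)$, or $\SE(a,b)$ for the lead whose first
man is at $(a,b)$.
Leads have three uses.
A \defn{ray} runs unbroken through a goal row.
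A \defn{drain} will give access to both goals.
The \defn{entrances} and \defn{exits} will be joined to one another by wires.

There are two gadgets, shown in Figure~\ref{fig:gadgets}.
Each is described relative to its own origin.
Some men belong to more than one item, and unlisted points are vacant.

\begin{figure}[t]
\centering
\begin{minipage}[b]{0.56\linewidth}
\footnotesize
\begin{verbatim}
15   o  .  .  .  o  .  .  .  o  .  .  .  o  .  .  .
14   o  o  o  .  o  o  o  o  .  o  .  .  .  o  .  .
13   .  .  o  .  o  .  o  .  o  .  o  .  .  .  o  .
12   .  .  .  o  .  .  .  o  o  .  .  o  .  .  .  o
11   o  o  o  o  o  +  .  .  o  .  .  .  o  .  .  .
10   .  .  .  .  .  o  .  .  o  o  .  .  .  o  .  .
 9   o  .  .  .  .  o  o  .  .  .  o  .  .  .  o  .
 8   o  o  o  o  o  o  o  o  +  .  .  o  .  .  .  R
 7   .  .  o  .  .  o  .  .  o  .  .  .  o  .  R  .
 6   .  .  .  o  .  o  .  .  o  o  .  .  .  R  .  o
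 5   o  o  .  o  o  o  o  o  o  .  o  .  R  .  .  .
 4   .  o  o  o  .  o  .  .  o  .  .  R  .  o  .  .
 3   .  .  o  .  o  o  o  .  -  .  R  .  .  .  o  .
 2   o  o  o  o  o  o  o  o  o  R  .  o  .  .  o  o
 1   .  .  o  .  o  o  .  .  C  .  .  .  o  .  .  .
 0   .  .  o  .  .  o  .  S  .  +  o  o  o  o  o  o
-1   o  o  o  o  -  o  C  .  .  .  .  .  .  .  o  .
-2   .  o  .  .  .  R  .  +  o  o  o  o  o  o  o  o
-3   .  .  o  .  R  .  .  .  .  .  o  .  .  .  .  .
-4   .  .  .  R  .  o  .  .  .  o  .  o  .  .  .  .
-5   o  .  R  .  .  .  o  .  .  .  .  o  o  o  o  o
-6   .  R  .  o  .  .  .  o  .  .  .  .  .  o  .  .

    -7 -6 -5 -4 -3 -2 -1  0  1  2  3  4  5  6  7  8
\end{verbatim}
\end{minipage}\hfill
\begin{minipage}[b]{0.40\linewidth}
\footnotesize
\begin{verbatim}
 4   .  o  .  .  .  o  .  .  .  .  .
 3   .  .  o  .  .  .  o  .  .  .  .
 2   .  .  .  o  .  .  .  +  .  o  .
 1   o  .  .  .  o  .  o  .  .  .  o
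 0   o  o  o  o  o  P  .  .  .  .  .
-1   .  .  o  .  o  .  -  .  .  .  .
-2   .  .  .  +  .  .  .  o  .  .  .
-3   .  .  .  .  .  .  .  .  o  .  .
-4   .  .  .  .  .  o  .  .  .  o  .

    -5 -4 -3 -2 -1  0  1  2  3  4  5
\end{verbatim}
\end{minipage}
\caption{The middle of a station (left) and a switch (right).
  Men are drawn as \texttt{o}, and the pivot \texttt{P} is also a man.
  All other points are vacant: \texttt{S} is the stop, \texttt{C} a cell,
  \texttt{R} a rung, \texttt{+} a corner, and \texttt{-} a gap.}
\label{fig:gadgets}
\end{figure}

A \defn{station} represents one stop.
It contains the vacant \defn{track} points $[-9],\dots,[10]$.
The point $[0]$ is the stop, the points $[\pm1]$ are its cells, and the other
track points are \defn{rungs}.
The rung $[10]$ is called the \defn{tap}.
The men are as follows.
\begin{center}
\begin{tabular}{ll}
  \hline
  north ray of rung $[u]$, $u=\pm4,\pm6,\pm8$ & $\NW(u-1,u+1)$ \\
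  south ray of rung $[u]$, $u=\pm3,\pm5,\pm7,\pm9$ & $\SE(u+1,u-1)$ \\
  penalty ray & $\SE(2,-2)$ \\
  \hline
  exit of the tap & $\NW(9,11)$ \\
  exit of rung $[2]$ & $\W(1,2)$ \\
  exit of rung $[-2]$ & $(-2,-1\upto10)$, $\W(-3,11)$ \\
  \hline
  entrance of cell $[1]$ & $\NW(0,2)$ \\
  \quad its \defn{full} exit & $\E(3,0)$ \\
  \quad its \defn{empty} exit & $(1,2)$, $(1,4\upto7)$, $\W(0,8)$ \\
  entrance of cell $[-1]$ & $\NW(-2,0)$ \\
  \quad its full exit & $\E(1,-2)$ \\
  \quad its empty exit & $(-2,-1)$, $\W(-4,-1)$ \\
  \hline
  drains & $\W(-6,5)$, $\W(-5,14)$, $\E(7,2)$, $\E(4,-5)$ \\
  approaches to the drains & $(-3,3)$, $(-4,4)$, $(-4\upto1,5)$, $(-5,-1\upto4)$, \\
   & $(1,10\upto13)$, $(-3\upto0,14)$, $(-3,13)$, $(2,-4)$ \\
  \hline
\end{tabular}
\end{center}
No man is adjacent to the stop.
Each rung is adjacent to exactly one man, the first man of its ray or exit.

A \defn{switch} has men at $[-1]$, $[0]$, and $[1]$, and the man at $[0]$ is its
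\defn{pivot}.
Its leads are a \defn{key} entrance $\NW(-3,-1)$, a key exit $\NW(1,3)$,
a \defn{stem} $\NW(-1,1)$, a \defn{straight} arm $\SE(2,-2)$,
a \defn{side} arm $\W(-1,0)$, and two drains $\SE(0,-4)$ and $\SE(4,2)$.
Passing from the key entrance to the key exit removes the three diagonal men.
We say that this \defn{trips} the switch.

Call a stretch of a jump sequence \defn{forced} if exactly one adjacent man
remains at each of its landing points.
The mover's only choice there is whether to continue.
The gadgets have the following \defn{passages}, listed by their landing points.
\begin{center}
\begin{tabular}{ll}
  \hline
  rung $[-2]$ & $[-2] \to (-2,11)^+ \to$ exit \\
  any other rung $[u]$ & $[u] \to$ its ray or exit \\
  cell $[1]$, holding a man & entrance $\to (2,0)^+ \to$ full exit \\
  cell $[1]$, vacant & entrance $\to [1] \to (1,3)^- \to (1,8)^+ \to$ empty exit \\
  cell $[-1]$, holding a man & entrance $\to (0,-2)^+ \to$ full exit \\
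  cell $[-1]$, vacant & entrance $\to [-1] \to (-3,-1)^- \to$ empty exit \\
  \hline
  key of an unused switch & entrance $\to [-2]^+ \to [2]^+ \to$ exit \\
  untripped switch & stem $\leftrightarrow (1,-1)^- \leftrightarrow$ straight arm \\
  tripped switch & stem $\leftrightarrow [0] \leftrightarrow$ side arm \\
  \hline
\end{tabular}
\end{center}
A point marked $+$ is a \defn{corner}.
A point marked $-$ is a \defn{gap}, and the ball keeps its direction there.
Inspecting the eight neighbors of each landing point in
Figure~\ref{fig:gadgets} shows that every passage is forced, provided that the
two track neighbors of the rung or cell in question are vacant.
For the gaps $(1,3)$ and $(-3,-1)$, note that the adjacent entrance men $(0,2)$
and $(-2,0)$ have just been removed.

An extra man on a corner makes the ball overshoot, after which it can enter a
drain.
An extra man next to a ball on a stop has a similar effect.
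The routes are as follows.
\begin{center}
\begin{tabular}{llll}
  \hline
  & extra man & landing points & lead entered \\
  \hline
  station corner & $(-2,11)$ & $(-2,12) \to (-4,14)$ & drain $\W(-5,14)$ \\
  & $(1,8)$ & $(1,9) \to (1,14) \to (-4,14)$ & drain $\W(-5,14)$ \\
  & $(2,0)$ & $(3,-1) \to (6,2)$ & drain $\E(7,2)$ \\
  & $(0,-2)$ & $(1,-3) \to (3,-5)$ & drain $\E(4,-5)$ \\
  \hline
  switch corner & $[-2]$ & $(-1,-3)$ & drain $\SE(0,-4)$ \\
  & $[2]$ & $(3,3)$ & drain $\SE(4,2)$ \\
  \hline
  ball on the stop & $(-1,1)$ & $(-5,5)$ & drain $\W(-6,5)$ \\
  & $(0,1)$ & $(0,3) \to (2,5) \to (-5,5)$ & drain $\W(-6,5)$ \\
  & $(-1,0)$ & $(-3,0) \to (-5,-2) \to (-5,5)$ & drain $\W(-6,5)$ \\
  & $(1,0)$ & $(2,0)$ & full exit of $[1]$ \\
  & $(0,-1)$ & $(0,-2)$ & full exit of $[-1]$ \\
  \hline
\end{tabular}
\end{center}
We call these routes \defn{detours}.

\subsection{Wires} \label{sec:wires}

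Place one station for each stop, in order, with origins at $[0],[20],[40],\dots$.
Place the switches at the following multiples of $[20]$.
The lists above give these spacing properties.
\begin{itemize}
  \item Westward and northwestward leads lie above the diagonal $x=y$, and the
    other leads lie below it.
  \item Two slant leads with the same direction differ by at least $4$ in $x+y$.
  \item Two westward leads differ by at least $3$ in $y$.
    Two eastward leads differ by at least $2$ in $y$, and no eastward lead is an
    entrance.
  \item No lead of one gadget passes through or next to a landing point of a
    passage or detour of another gadget.
\end{itemize}

Suppose that every exit has been assigned a \defn{destination}: an entrance, the
north goal, the south goal, or both goals.
Each entrance is the destination of exactly one exit.
The exits of the rungs $[\pm2]$ always go to the north goal.
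They share men with the passages through cells, but no jump sequence that we
consider uses both.
An exit assigned to both goals is simply treated as a drain.

Choose $M$ such that all first men of leads, and all gadget men outside leads,
satisfy $|y|,|x+y| \le M$.
A row or slant is \defn{fresh} if its constant is a multiple of $10$, exceeds
$M+10$ in absolute value, and has not been used before for a line of that kind.
A \defn{wire} from an exit to an entrance follows the exit lead to a fresh line,
travels along at most three fresh lines, and follows the entrance lead inward.
Such a route exists because, in the coordinates $(x+y,y)$, the leads leave the
square $[-M,M]^2$ perpendicularly and the fresh lines run around it.
A wire to a goal instead ends by following a fresh slant through the goal row.

Fill each wire with men, except for its turning points, which are again called
corners.
Discard the parts of its leads beyond those corners.
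If a wire arrives at a corner $v$ with unit step $d$, leave $v+d$ vacant and
start a new drain at $v+2d$ in direction $d$.

Finally, let $K$ be a multiple of $10$ larger than the absolute values of all
the constants used, and let $H=K+10$.
The board is $|x| \le 3H$, $|y| \le H$; we make it square at the end.
The \defn{frame} consists of men along the two slants $x+y=\pm K$ from goal row
to goal row, and along the two rows $y=\pm K$ between those slants.
Each drain ends where it meets the frame.
We leave these meeting points vacant, and also the four points where the sides
of the frame meet each other.
All men described so far are called \defn{fixed}.

\begin{lemma} \label{lem:wires}
  Consider a jump sequence that has so far removed fixed men only by following
  passages and wires, each at most once.
  \begin{enumerate}[(a)]
    \item If it enters a new wire, then it is forced to the end of that wire.
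      It lands only on corners and on points vacated earlier in the sequence.
    \item If it meets an extra man on a corner of a wire or passage, then it can
      enter a drain.
    \item If it enters a drain, possibly by a detour, then it can reach either
      goal.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) Wires meet only where a row crosses a slant.
  The crossings between leads of one gadget that can occur in the same sequence
  are $(-6,8)$ and $(-10,8)$ in a station, and $(-4,0)$ in a switch.
  Every other crossing involves a fresh line or leads of two gadgets.
  In each case the crossing satisfies $|x-y|\ge4$ and has no neighbor among the
  gadget men outside leads.
  The same holds for the corners of wires.

  Adjacent points differ by at most $1$ in $y$ and at most $2$ in $x+y$.
  By the spacing properties, every man adjacent to such a crossing or corner
  therefore lies on its own row or its own slant.
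  Also, no two of these points are adjacent.
  At a corner, the only remaining neighbor is the next man of the wire.
  The ball lands on a crossing only if it has already jumped the other line.
  In that case both neighbors on the other line are gone, so it can only
  continue straight ahead.
  (This is the crossing of \cite{DDE}.)

  (b) At a corner of a passage, use its detour.
  The only man of these detours that lies on a passage or wire is $(4,0)$ in a
  station.
  It belongs to the exit following the blocked corner, so it is still present.

  At a corner $v$ of a wire, the ball lands on $v+d$.
  It suffices to check that no other line passes through $v+d$ or $v+2d$.
  If $d$ is horizontal, this holds because slants are at least $4$ apart.
  Otherwise the wire turns at $v$ onto a fresh row or a westward entrance, and
  all other rows there are at least $3$ away.

  (c) A drain has lost men only where wires cross it.
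  These points are pairwise nonadjacent and include neither its first nor its
  last man.
  So the ball can follow the drain to the frame.
  The frame has lost no men, and its vacant points are pairwise nonadjacent.
  Hence the ball can follow it to one of the slants $x+y=\pm K$, and then to
  either goal.
\end{proof}

\subsection{The referee}

A segment of Shuttle corresponds to the track points between two consecutive
stops: a cell, seventeen rungs, and another cell.
The middle rung is the tap of the segment.
The tap of the last station lies in no segment, and we assign its exit to both
goals.

\begin{lemma} \label{lem:referee}
  Using polynomially many switches, we can choose the remaining destinations so
  that the following holds.
  Suppose that all fixed men are present, and that the only other men are on a
  set $G$ of cells.
  \begin{enumerate}[(a)]
    \item A ball on the tap of segment $s$ is forced to the north goal if
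      $f(s,G)=\Nora$, to the south goal if $f(s,G)=\Sam$, and into a drain if
      $f(s,G)=\Both$.
    \item A ball that starts along the full or empty exit of any cell can reach
      either goal.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We use switches in two ways.
  In a \defn{test}, the stem is an entrance and the two arms are exits.
  The ball leaves by the side arm if the switch has been tripped, and by the
  straight arm otherwise.
  In a \defn{merge}, the two arms are entrances, the stem is an exit, and the key
  exit is wired to the side arm.
  A ball arriving at either the straight arm or the key entrance of a merge
  leaves by the stem.

  Express $f$ as a circuit of \textsc{nand} gates with one input bit per segment,
  one input bit per cell, and two output bits.
  Arrange that the output is $\Both$ when all the segment bits are $0$.
  Every use of a bit will be a separate test.
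  To \defn{set} a bit means to pass in turn through the keys of all its tests.
  Now wire the board in four parts.
  \begin{enumerate}
    \item The exit of each tap sets the bit of its segment.
      These routes are then merged into one.
    \item The route visits all cells in a fixed order.
      The full exit of a cell sets the bit of that cell, and is then merged with
      the empty exit.
    \item The route visits the gates in topological order.
      At a gate with inputs $a$ and $b$, it tests $a$, and if $a=1$ it tests $b$.
      The two branches that found a $0$ are merged, set the output bit of the
      gate, and are then merged with the remaining branch.
    \item Tests of the two output bits select the north goal, the south goal, or
      both goals.
  \end{enumerate}
  Any one trip uses each passage and wire at most once, and it never uses the key
  of a switch after the stem.
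  A test is tripped exactly when its bit is $1$.
  Part (a) now follows from Lemma~\ref{lem:wires}(a), because all passages are
  forced.
  In part (b), the ball joins the route in its second part with no segment bit
  set.
  It therefore reaches a drain, and Lemma~\ref{lem:wires}(c) applies.
\end{proof}

The board has polynomial size and can be computed in polynomial time.

\subsection{Ladders}

We represent a state of Shuttle by a \defn{ladder position}.
The ball is on the stop where the trail begins, or on the current stop if the
trail is empty.
One track point is the \defn{front}.
Between rounds the front is the current stop, and during a round it is a vacant
rung of the segment $s$.
The men are the fixed men, the cells of $G \cup T$, and all rungs strictly
between the ball and the front.
Thus the ball can jump along the track to the front, landing on any intervening
stops, and afterward $G$ is all that remains on the track.
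The reduction outputs the ladder position of the initial state, with Nora to
move.

\begin{lemma} \label{lem:stop}
  Suppose that Nora is to move between rounds, in a tidy state with an empty
  trail.
  Then she loses unless she places a man on a cell of the current stop.
\end{lemma}
\begin{proof}
  No man is adjacent to the ball, so Nora must place one.
  Use coordinates relative to the ball.
  If she plays $(1,-1)$, then Sam wins along the penalty ray.
  If she plays one of the other five neighbors that are not cells, then Sam takes
  the corresponding detour and wins by Lemma~\ref{lem:wires}(c) or
  Lemma~\ref{lem:referee}(b).

  If she plays anywhere else, then Sam places a man on $(1,-1)$.
  Now the only possible jump runs along the penalty ray and over the south goal.
  No placement can stop it, so Sam wins.
\end{proof}

When the front is a rung, we give it an \defn{owner}.
The owner of the tap is $f(s,G)$.
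Any other rung $[u]$ is owned by Nora if $u$ is even, and by Sam if $u$ is odd.

\begin{lemma} \label{lem:rung}
  Consider a ladder position whose front is a rung $p$.
  \begin{enumerate}[(a)]
    \item If $p$ is owned by the player to move or by $\Both$, then the player to
      move can win at once.
    \item If the state is tidy and $p$ is owned by the other player, then every
      move loses, except possibly
      \begin{itemize}
        \item placing a man on $p$, which we call \defn{advancing};
        \item placing a man on a vacant cell, if $p$ is the tap; and
        \item jumping along the track to the end of $s$, if $p$ is the last rung
          of $s$ and the far cell of $s$ is in $G$.
      \end{itemize}
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $J$ be the sequence that jumps along the track to $p$ and then follows the
  ray or exit of $p$.
  By Lemmas~\ref{lem:wires} and~\ref{lem:referee}, it wins for the owner, and it
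  can be completed to either goal if the owner is $\Both$.
  This proves (a).

  For (b), tidiness implies that the cell behind the ball is vacant.
  So the jumps up to $p$ are forced.
  The track point after $p$ holds a man only if $p$ is the last rung and the far
  cell is in $G$.
  Jumping that man leads to the next stop, where no further jump is possible,
  again by tidiness.
  All the rest of $J$ is forced.
  Thus every other jumping move is an initial part of $J$.
  It either scores for the opponent or loses by Lemma~\ref{lem:threat}(i).

  The landing points of $J$ that are vacant before the move are $p$, intervening
  stops, gaps, corners, and, if $p$ is the tap, the vacant cells.
  Each is visited once.
  A man on a stop or gap loses by Lemma~\ref{lem:threat}(iii).
  A man on a corner loses by Lemma~\ref{lem:wires}(b,c).
  A man on a point where $J$ does not land loses by Lemma~\ref{lem:threat}(ii).
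\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shuttle}]
  We follow one round from a tidy state, omitting the moves that lose by
  Lemmas~\ref{lem:stop} and~\ref{lem:rung}.
  Number the track points of the chosen segment $1,\dots,19$ in the direction of
  travel.
  In either direction the tap is number $10$, and the other rungs belong to Nora
  if even and to Sam if odd.
  \begin{enumerate}
    \item Nora picks the segment by placing a man on its near cell, which
      preserves tidiness.
      The front is rung $2$.
      Sam must advance, then Nora must advance, and so on until Nora fills
      rung $9$.
      Now the front is the tap and Sam is to move.
    \item A man placed on a vacant cell is a write.
      On arrival at the tap and after each write, Lemma~\ref{lem:rung}(a) makes
      the player who has just moved lose unless $f(s,G)$ is that player's name.
      If Nora advances, then Sam is to move with the front at his rung $11$, and
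      he wins.
      If Sam advances, he has left.
    \item After Sam leaves, both players must advance until the front is rung
      $18$, with Sam to move.
      If the far cell is vacant, then he can only advance.
      Nora then jumps to the far cell, takes its empty exit, and wins by
      Lemma~\ref{lem:referee}(b).
      If the far cell is in $G$, then Sam has two moves.
      Jumping to the next stop removes the trail, the far cell, and all men on
      rungs; this is an escape.
      Advancing completes the line of men up to that stop; this is a stall.
      Each gives the ladder position of the next state, with Nora to move.
  \end{enumerate}
  So both players can carry out their Shuttle actions.
  The only moves we have not accounted for are Nora's other moves directly after
  a stall.
  These do not arise if Nora follows a Shuttle strategy, or if Sam never stalls.
  Hence each of the strategies in the lemma gives a win in Phutball.

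  It remains to make the board square.
  Remove the men from row $H$, and let $V$ be the set of points they occupied.
  These points are at least $4$ apart.
  Add rows $H+1,\dots,5H$, put a man on $v+(0,1)$ for each $v \in V$, and fill
  rows $H+2,\dots,5H$ completely.
  A ball that used to cross the north goal now lands on some $v\in V$, from which
  it is forced north over the new goal.
  If Sam places a man on $v$, then the ball lands on $v+(-1,1)$ and Nora jumps
  north from there.
  The south rays and penalty rays are unchanged.
  Thus Lemmas~\ref{lem:stop} and~\ref{lem:rung} still hold.
\end{proof}

\section{EXPTIME-Hardness}

We now program the referee.
Our starting point is the usual game formulation of alternating polynomial space.

\begin{definition}[Configuration Game]
  An instance consists of a starting string in $\{0,1\}^k$ and a circuit that
  decides an acyclic \defn{successor} relation on $\{0,1\}^k$.
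  Nora and Sam alternately replace the current string by one of its successors,
  Nora first.
  A player who cannot move loses.
\end{definition}

Chandra, Kozen, and Stockmeyer \cite{CKS} proved that EXPTIME is the class of
languages accepted by alternating Turing machines in polynomial space.
Give such a machine a step counter so that every computation halts.
Then add dummy steps so that existential and universal configurations alternate,
the initial configuration is existential, accepting configurations are
universal, and rejecting configurations are existential.
The configuration graph is now an instance of the Configuration Game, which Nora
wins exactly when the machine accepts.
So every language in EXPTIME reduces to this game in polynomial time.

\begin{theorem} \label{thm:shuttle}
  From an instance of the Configuration Game we can compute in polynomial time an
  instance of Shuttle in which the same player has a tidy winning strategy.
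  If that player is Sam, the strategy never stalls.
\end{theorem}

\begin{proof}
  We store two strings $X,Y \in \{0,1\}^k$, for a total of $n=2k$ bits.
  Nora owns $X$ and Sam owns $Y$.
  A move replaces the mover's string by a successor of the opponent's string.
  Initially $Y$ is the starting string and $X=0^k$.

  The path has a central stop and two sides, one for each player.
  Each side consists of $n+1$ \defn{blocks} of six segments, numbered outward
  from the center.
  In block $i \le n$, take the outer cells of the fifth and sixth segments,
  counting outward.
  These are the two \defn{slots} of bit $i$ on that side, and they stand for $0$
  and $1$ respectively.
  A bit is \defn{stored} on a side by having the corresponding slot in memory.
  Play starts at the central stop, with all $n$ bits stored on Nora's side.

  The intended play, which we call the \defn{schedule}, repeats four phases.
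  \begin{enumerate}
    \item Go outward through blocks $1,\dots,n$ of Nora's side.
      This erases the stored bits one by one, while Nora writes their new values
      on Sam's side.
    \item Return to the center.
    \item Go outward through blocks $1,\dots,n$ of Sam's side, while Sam writes
      the new values on Nora's side.
    \item Return to the center.
  \end{enumerate}
  All the writes needed for a block are made in its first segment.
  The referee cannot see the trail, so we also let Nora challenge Sam to show
  that he has emptied it.

  \medskip\noindent\textbf{Crossings.}
  A \defn{crossing} consists of a block, a direction, and an initial memory $F$
  of $n$ slots, as follows.
  In an \defn{outward} crossing of block $i \le n+1$, the set $F$ stores bits
  $i,\dots,n$ on the side of the block and bits $1,\dots,i-1$ on the other side.
  In an \defn{inward} crossing of block $i \le n$, it stores all bits on the
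  other side.
  The values of the bits are arbitrary.

  Let $e_1,\dots,e_6$ be the far cells of the six segments, in the order of
  travel.
  Each crossing has a \defn{script} of writes.
  \begin{center}
  \begin{tabular}{lcccccc}
    \hline
    & Sam & Nora & Sam & Nora & Sam & Nora \\
    \hline
    inward & $e_2$ & $e_3$ & $e_4$ & $e_5$ & $e_6$ & $e_1$ \\
    outward on Nora's side, $i \le n$ & $e_2$ & $w$ & $e_3$ & $e_4$ & $r$ & $e_1$ \\
    outward on Sam's side, $i \le n$ & $e_2$ & $e_3$ & $w$ & $e_4$ & $r$ & $e_1$ \\
    outward, $i=n+1$ & $e_2$ \\
    \hline
  \end{tabular}
  \end{center}
  Here $r$ is whichever of the slots $e_5,e_6$ is not in $F$.
  The cell $w$ is a slot of bit $i$ on the other side, chosen by its writer.
  A choice of $w$ is \defn{permitted} if it meets two conditions.
  \begin{itemize}
    \item If bit $i$ belongs to the opponent's string, then its value is
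      unchanged.
    \item If $i=n$, so that both strings are now stored on the other side, then
      the writer's string there is a successor of the opponent's string.
  \end{itemize}
  Let $G_m$ denote any set obtained from $F$ by the first $m$ writes of the
  script, where $w$ must be permitted if it is among them.
  Thus $|G_m|=n+m$.

  Let $\chi$ be one of the two spare cells at the ends of the path.
  For each crossing, let $c$ be the near cell of the segment just before the
  block, in the direction of travel.
  Neither $\chi$ nor $c$ is a slot or lies in the block, so neither belongs to
  any $G_m$.

  \medskip\noindent\textbf{The referee.}
  For every crossing we make the following assignments.
  \begin{itemize}
    \item If $s$ is its first segment, then
      \[
        f(s,G)=
        \begin{cases}
          \Nora & \text{for } G = G_0,\ G_2,\ G_4,\ G_6,\ G_1\cup\{\chi\},\\
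          \Sam & \text{for } G = G_1,\ G_3,\ G_5,\ G_1\cup\{\chi,c\}.
        \end{cases}
      \]
      We call these the \defn{opening sets} of $s$.
    \item If $s$ is its $j$th segment, where $2 \le j \le 6$, then $f(s,G)=\Nora$
      for $G=G_6\setminus\{e_1,\dots,e_{j-1}\}$.
      We call these the \defn{passing sets} of $s$.
  \end{itemize}
  In all other cases $f(s,G)=\Both$.

  These assignments are consistent.
  A segment comes first for at most one block and direction, and the value of an
  opening set is determined by the parity of its size.
  Moreover, opening sets omit the near cell of the segment.
  Passing sets of the same segment come from the opposite direction, so they
  contain that cell.
  Given $s$ and $G$, the set $F$ is determined up to the direction and the old
  value of one bit.
  Hence $f$ can be evaluated in polynomial time, and we can construct a circuit
  for it.

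  \medskip\noindent\textbf{Claim 1.}
  \emph{During a crossing, the only writes that do not lose immediately are made
  in its first segment.
  They are the next write of the script (with $w$ permitted), the
  \defn{challenge} $\chi$ from $G_1$, and the \defn{reply} $c$ from
  $G_1\cup\{\chi\}$.}

  \smallskip
  Suppose that $z$ is written to the memory $G$ without losing.
  In the $j$th segment with $j\ge2$, the first writer is Sam, so $G\cup\{z\}$ must
  be an opening set.
  This requires $j=6$ and a crossing in the opposite direction.
  But the opening sets of that crossing omit $e_6$, which is in $G$.

  So we are in the first segment.
  Its near cell is in the trail and cannot be written.
  Therefore $G\cup\{z\}$ is an opening set for the same block and direction,
  though perhaps for a different initial memory $F'$.
  If it contains $\chi$ and has size $n+2$, then $G=G_1$ and $z=\chi$.
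  If it contains $\chi$ and has size $n+3$, then it also contains $c$.
  Since $G_2$ contains neither, $G=G_1\cup\{\chi\}$ and $z=c$.

  Otherwise $G=G_m$ and $G\cup\{z\}=G'_{m+1}$, where primes refer to $F'$.
  Consider entry $m+1$ of the script.
  If it is a cell $e_j$, then $e_j \in G'_{m+1}\setminus G_m$, so $z=e_j$.
  If it is $r$, then $G'_{m+1}$ contains both $e_5$ and $e_6$, so $z=r$.
  If it is $w$, then $G'_{m+1}$ contains a slot $w'$ of bit $i$ on the other
  side, and $G_m$ contains no such slot.
  So $z=w'$ and $G_m=G'_m$.
  This gives $F'=F$, and hence $z$ is permitted.

  \medskip\noindent\textbf{Claim 2.}
  \emph{Suppose that play has followed the schedule, and Nora turns back into the
  segment just traversed.
  Then she loses immediately, unless an outward crossing of block $n$ has just
  ended.}

  \smallskip
  Here we treat the initial state as the end of an inward crossing of block $1$
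  on Sam's side.
  Let $s$ be the segment, and suppose that $f(s,G)=\Nora$.
  The memory contains neither cell of $s$, so it is not a passing set.
  It is therefore an opening set, and $s$ was the first or last segment of its
  block.
  If $s$ was first, then $G=G_6\setminus\{e_1\}=G_5$, whose value is $\Sam$.
  If $s$ was last, then $|G|=n$, so $G$ is the initial memory of a crossing of the
  same block in the opposite direction.
  Now consider bit $n$.
  After an outward crossing of a block $i<n$ it is still on this side, whereas an
  inward crossing needs it on the other side.
  After an inward crossing it is on the other side, whereas an outward crossing
  of a block $i\le n$ needs it on this side.
  This proves the claim.

  \medskip
  Every complete script ends with $e_1$.
  So Sam loses if he leaves the first segment of a crossing before the memory is
  $G_6$.
  From $G_6$ onward, Claim~1 obliges him to leave each segment, and its far cell
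  is always in memory.
  The crossing ends with memory $G_6\setminus\{e_1,\dots,e_6\}$.
  This set is a valid initial memory for the next block in the same direction.
  After an outward crossing of block $n$, it is also valid for the inward
  crossing of that block.
  By the definition of permitted writes, each completed outward phase performs
  one legal move of the Configuration Game, and every legal move can be performed
  in this way.

  If Nora wins the Configuration Game, then she plays as follows.
  \begin{enumerate}
    \item As long as each crossing starts with an empty trail, she follows the
      schedule and the scripts.
      She chooses her cells $w$ so as to make her winning moves.
      During these writes the trail consists of a single near cell, so the cells
      she needs are available.
      Sam must follow the scripts too, or lose.
      In particular, he loses once he has no move in the Configuration Game.
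    \item If a crossing ends with a stall, she continues into the next block in
      the same direction, even if it is block $n+1$.
      Sam must write $e_2$, and she answers with the challenge $\chi$.
      The reply $c$ is in the trail, so Sam cannot write it.
      All his other writes lose, and so does leaving.
  \end{enumerate}

  If Sam wins the Configuration Game, then he plays as follows.
  \begin{enumerate}
    \item He follows the scripts, chooses his cells $w$ so as to make his winning
      moves, and always escapes.
    \item If Nora challenges, he replies with $c$, which is available because he
      has escaped.
      By Claim~1, Nora then loses.
    \item If Nora enters block $n+1$, he writes $e_2$.
      Her only remaining option is to challenge, so she loses.
      Any other departure from the schedule or the scripts loses by Claim~1
      or~2.
      If she never departs from them, she loses once she has no move in the
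      Configuration Game.
  \end{enumerate}
  Both strategies win in finitely many rounds because the successor relation is
  acyclic.

  Finally we check tidiness.
  The current stop never passes the outer end of block $n$.
  Apart from $\chi$ and $c$, the memory contains cells of two kinds.
  \begin{itemize}
    \item Far cells ahead of the trail, in the current direction of travel.
      Their partners are near cells still farther ahead, which are in neither $G$
      nor $T$.
    \item Slots written on the other side during the current outward phase.
      These are written only in crossings that start with an empty trail, so the
      trail stays on the present side.
      The slots belong to distinct stops, none of them the central stop.
  \end{itemize}
  The partner of $\chi$ is never used.
  When $c$ is written, the trail is a single cell of the current segment, and the
  previous block, which contains the partner of $c$, has no other cell in memory.
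  None of these memory cells belongs to the current stop.
  Hence both strategies are tidy.
\end{proof}

\begin{corollary} \label{cor:main}
  Deciding whether the player to move can force a win in a Phutball position on
  an $N\times N$ board is EXPTIME-complete.
  It is EXPTIME-hard even for positions in which one of the two players can force
  a win.
\end{corollary}
\begin{proof}
  Membership is Lemma~\ref{lem:upper}, together with the symmetry between the
  players.
  For hardness, compose Theorem~\ref{thm:shuttle} with Lemma~\ref{lem:shuttle}.
\end{proof}

A fastest winning strategy never allows a position to repeat with the same
player to move.
So hardness also holds if such repetitions are declared drawn or illegal.

\begin{corollary} \label{cor:long}
  There is a constant $\varepsilon>0$ such that, for infinitely many $N$, some
  $N\times N$ Phutball position is a win for Nora in which Sam can survive for at
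  least $2^{N^\varepsilon}$ moves.
\end{corollary}
\begin{proof}
  Apply the reduction to the Configuration Game that counts from $0$ to $2^k-1$
  in binary.
  This game lasts an odd number of moves, so Nora wins, and $N$ is polynomial
  in $k$.
  Let Sam use his strategy from Theorem~\ref{thm:shuttle}, making his only legal
  move each time.
  The proofs above show that Nora loses if she departs from the schedule or the
  scripts.
  So she can win only after $2^k-1$ outward phases.
\end{proof}

\section{Open Problems}

Our positions are large in both dimensions, and they depend on diagonal jumps.
What is the complexity of Phutball with a constant number of columns, and in
particular of the one-dimensional game \cite{GN}?
Is the game still EXPTIME-complete with only horizontal and vertical jumps, which
suffice for the NP-hardness of winning in one move \cite{DDE}?
Finally, Lemma~\ref{lem:upper} does not apply when repeating a position is
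illegal, since the legal moves then depend on the history.
That version is EXPTIME-hard by our reduction, and we do not know whether it is
EXPSPACE-complete.

\begin{thebibliography}{BHKvM21}

\bibitem[BCG03]{WW}
Elwyn~R. Berlekamp, John~H. Conway, and Richard~K. Guy.
\newblock {\em Winning Ways for Your Mathematical Plays}, volume~3.
\newblock A K Peters, 2nd edition, 2003.

\bibitem[BHKvM21]{BHKM}
Kevin Buchin, Mart Hagedoorn, Irina Kostitsyna, and Max van Mulken.
\newblock Dots \& Boxes is PSPACE-complete.
\newblock In {\em Proceedings of MFCS 2021}, LIPIcs 202, pages 25:1--25:18, 2021.

\bibitem[CKS81]{CKS}
Ashok~K. Chandra, Dexter~C. Kozen, and Larry~J. Stockmeyer.
\newblock Alternation.
\newblock {\em Journal of the ACM}, 28(1):114--133, 1981.

\bibitem[DD21]{DD}
Erik~D. Demaine and Yevhenii Diomidov.
\newblock Strings-and-Coins and Nimstring are PSPACE-complete.
\newblock arXiv:2101.06361, 2021.

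\bibitem[DDE02]{DDE}
Erik~D. Demaine, Martin~L. Demaine, and David Eppstein.
\newblock Phutball endgames are hard.
\newblock In {\em More Games of No Chance}, pages 351--360. Cambridge University
  Press, 2002.
\newblock arXiv:cs/0008025, 2000.

\bibitem[Der10]{Der}
Dariusz Dereniowski.
\newblock Phutball is PSPACE-hard.
\newblock {\em Theoretical Computer Science}, 411(44--46):3971--3978, 2010.

\bibitem[DH09]{DH}
Erik~D. Demaine and Robert~A. Hearn.
\newblock Playing games with algorithms: Algorithmic combinatorial game theory.
\newblock In {\em Games of No Chance 3}, pages 3--56. Cambridge University Press,
  2009.

\bibitem[FL81]{chess}
Aviezri~S. Fraenkel and David Lichtenstein.
\newblock Computing a perfect strategy for $n\times n$ chess requires time
  exponential in $n$.
\newblock {\em Journal of Combinatorial Theory, Series A}, 31(2):199--214, 1981.

\bibitem[GN02]{GN}
J.~P. Grossman and Richard~J. Nowakowski.
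\newblock One-dimensional Phutball.
\newblock In {\em More Games of No Chance}, pages 361--367. Cambridge University
  Press, 2002.

\bibitem[Rob83]{go}
J.~M. Robson.
\newblock The complexity of Go.
\newblock In {\em Proceedings of the IFIP 9th World Computer Congress}, pages
  413--417, 1983.

\bibitem[Rob84]{checkers}
J.~M. Robson.
\newblock $N$ by $N$ checkers is Exptime complete.
\newblock {\em SIAM Journal on Computing}, 13(2):252--267, 1984.

\bibitem[Sar25]{Sar}
Sucharit Sarkar.
\newblock Phutball draws.
\newblock arXiv:2504.06451, 2025.

\end{thebibliography}

\end{document}
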